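\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\numberwithin{prop}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fix}{fix}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[A short proof of polynomial bounds on random covers]{A short proof of polynomial bounds for eigenfunctions on random covers of hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Tao proved that eigenfunctions of bounded eigenvalue on a uniformly random degree $n$ cover of a compact hyperbolic surface have $L^\infty$ norm polynomially small in $n$. We give a short proof of this theorem, with an explicit exponent that is the same for all base surfaces. Their Weyl law with polynomial error follows from the same estimate, a fourth moment bound for one spectral window. The polynomial approximation needed for this bound is proved directly from Schur orthogonality.
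\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected orientable hyperbolic surface of genus $g\geq2$, and let $X_n$ be a uniformly random cover of $X$ of degree $n$. We write the eigenvalues of the Laplacian on $X_n$, and an orthonormal basis of eigenfunctions, as
\[
\Delta_{X_n}u_j=\lambda_j(X_n)u_j,\qquad 0=\lambda_0(X_n)\leq\lambda_1(X_n)\leq\cdots.
\]
H\"ormander's bound \cite{Hor68} gives $\|u_j\|_{L^\infty}\leq C(1+\lambda_j(X_n))^{1/4}$ on every cover. Kim and Tao \cite[Theorem 1]{KT26} showed that on most covers one gains a power of $n$. The purpose of this paper is to give a simpler proof of their theorem, in the following form.

\begin{thm}\label{thm:eigenfn}
There is $C=C(X)>0$ such that for each $n\geq 1$ the following holds with probability at least $1-n^{-1/10}$. For all $\varepsilon\in(0,1]$, all $\Lambda\geq1/4$ and all $\lambda_j(X_n)\leq\Lambda$,
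\begin{equation}\label{eq:linfty}
\|u_j\|_{L^\infty(X_n)}\leq C\Lambda^{1/4+\varepsilon}n^{-\varepsilon/100}\|u_j\|_{L^2(X_n)}.
\end{equation}
\end{thm}

In \cite{KT26} the power of $n$ is $-\alpha$ for some $\alpha(g,\varepsilon)>0$. Here it does not depend on $g$. The range $\varepsilon\leq1$ is no restriction, since the bound only becomes weaker for larger powers of $4\Lambda$.

With little extra work we also recover the eigenvalue estimates of \cite[Theorem 2]{KT26}. Put
\[
N_{X_n}(\Lambda):=\#\{j:\lambda_j(X_n)\leq\Lambda\},\qquad W(\Lambda):=\int_0^{\sqrt{\Lambda-1/4}}r\tanh(\pi r)\,dr,
\]
and define $\lambda_j^*\geq1/4$ by $(2g-2)nW(\lambda_j^*)=j$.

\begin{thm}\label{thm:weyl}
There is $C=C(X)>0$ such that for each $n\geq1$ the following holds with probability at least $1-n^{-1/10}$. For all $\varepsilon\in(0,1]$ and $\Lambda\geq1/4$, with $\alpha=\varepsilon/24$,
\begin{equation}\label{eq:weyl}
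|N_{X_n}(\Lambda)-(2g-2)nW(\Lambda)|\leq Cn^{1-\alpha}\Lambda^{1/2+\varepsilon},
\end{equation}
and every $\lambda_j(X_n)\in[1/4,\Lambda]$ satisfies
\begin{equation}\label{eq:rigid}
|\lambda_j(X_n)-\lambda_j^*|\leq C\Lambda^{1/2+\varepsilon}n^{-2\alpha/3}.
\end{equation}
\end{thm}

Kim and Tao also give criteria that apply to other random models, in which the injectivity radius may be small. We treat only random covers.

\subsection{Previous work}\leavevmode

\noindent\emph{Eigenfunction bounds.} On a fixed hyperbolic surface, B\'erard \cite{Ber77} gained a logarithm over H\"ormander's bound at high frequency. For Weil--Petersson random surfaces, Gilmore, Le Masson, Sahlsten, and Thomas \cite{GLMST21} gained a logarithm in the genus. The polynomial gain for random covers is due to Kim and Tao \cite{KT26}. We take from them the plan of applying the polynomial method to the pre-trace formula, and the observation that a fourth power makes the contribution of cyclic subgroups summable. The final interpolation with a deterministic bound also comes from their paper, where it is credited to Y.~Gong.

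\noindent\emph{Eigenvalue bounds.} Monk \cite{Mon22} proved a Weyl law with a logarithmic gain in the Weil--Petersson model. The polynomial method is due to Chen, Garza-Vargas, Tropp, and van Handel \cite{CGTvH24}. Magee, Puder, and van Handel \cite{MPvH25} extended it to surface groups and deduced that random covers have a nearly optimal relative spectral gap. A polynomial rate for that gap was then obtained by Hide, Macera, and Thomas \cite{HMT25}.

\noindent\emph{Fixed point statistics.} Magee and Puder \cite{MP23} found the asymptotics of the expected number of fixed points of a given subgroup of $\pi_1(X)$; see Cassidy \cite{Cas26} for another approach to part of their result. An expansion that is uniform in the word length was proved in \cite[\S4]{MPvH25}, and Kim and Tao adapt that proof to several words. Our \S\ref{s:expansion} follows the outline of \cite{MPvH25}, splitting a character sum into a rational part and a small tail, and averages over cosets as in \cite{MP23}. However, it treats both parts by shorter arguments. For the rational part we use the graph count of Nica \cite{Nic94} and Linial and Puder \cite{LP10}, after writing characters in terms of cycle counts as in \cite{HP23}.

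\subsection{Proof idea}
Let $D_{T,s}(x)$ be the spectral mass at $x\in X_n$ in a smooth window of width $1/T$ around the frequency $s$, minus the same quantity on $\bbH$. Both theorems are deterministic consequences of a bound on the $L^4$ norm of $D_{T,s}$, and we prove that
\[
\bbE\int_{X_n}D_{T,s}(x)^4\,dx\lesssim(1+s)^4\Big(T^{-4}+\frac{T^{12}}{n}\Big).
\]
The integral is not divided by the volume, which is why it controls every point. Three choices keep the proof short.

First, the window is a function of $\sqrt\Delta$ rather than of $\sqrt{\Delta-1/4}$. It is then bounded on the whole spectrum, including the part below $1/4$, and its kernel has range $T$. So the polynomial method applies to the window itself. This replaces the composite test functions of \cite{KT26}, their Chebyshev expansions, and the passage from polynomials to smooth functions.

Second, we do not subtract the terms that come from cyclic subgroups. Up to harmless factors, the fourth moment is close to $nP(1/n)$ for a bounded polynomial $P$ of degree $O(T)$ with $P(0)=0$. The cyclic terms are exactly $P'(0)$, and they give $T^{-4}$. The Markov brothers' inequality bounds $P''$ and gives $T^{12}/n$. This replaces both the eighth-order off-diagonal estimate of \cite{KT26} and the separate variance estimate for eigenvalues.

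Third, in constructing $P$ we can afford to lose a factor $n^{O(T)}$ in the tail of the character sum. At that precision, Schur orthogonality and the Cauchy--Schwarz inequality suffice.

Apart from classical facts, we quote one result on random covers: the limit theorem of \cite{MP23}, which is also an input to \cite{KT26}. It concerns one fixed subgroup, has no uniformity in the word length, and serves only to identify $P(0)$ and $P'(0)$. No result of \cite{KT26} or \cite{MPvH25} is assumed.

\subsection{Structure of the paper}
\begin{itemize}
\item In \S\ref{s:prelim}, we set up the model, state the results we quote, and define the window.
\item In \S\ref{s:eigenfn}, we deduce Theorem~\ref{thm:eigenfn} from the fourth moment bound, Proposition~\ref{prop:moment}. We then prove that bound, given the polynomial approximation in Proposition~\ref{prop:poly}.
\item In \S\ref{s:weyl}, we deduce Theorem~\ref{thm:weyl} from the same bound.
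\item In \S\ref{s:expansion}, we prove Proposition~\ref{prop:poly}.
\end{itemize}

\subsection*{Notation}
Constants $C$, and those implied by $\lesssim$, depend only on $X$ and on choices fixed once in \S\ref{s:prelim}. We write $[n]=\{1,\dots,n\}$, $(n)_e=n(n-1)\cdots(n-e+1)$, and $\hat h(\xi)=\int h(t)e^{-it\xi}\,dt$. For a matrix $Y$, $\|Y\|$ is the operator norm and $\|Y\|_2$ is the Hilbert--Schmidt norm. The \emph{frequency} of $u_j$ is $\mu_j:=\sqrt{\lambda_j(X_n)}\geq0$.

\section{Preliminaries}\label{s:prelim}

\subsection{Random covers}
Write $X=\Gamma\backslash\bbH$ with
\[
\Gamma=\langle a_1,\dots,a_{2g}\mid R\rangle,\qquad R=[a_1,a_2]\cdots[a_{2g-1},a_{2g}],
\]
and let $|\gamma|$ denote word length. Choose $\varphi\in\Hom(\Gamma,S_n)$ uniformly. The cover $X_n$ is the quotient of $\bbH\times[n]$ by the action $\gamma(z,i)=(\gamma z,\varphi(\gamma)i)$. The component containing $(z,i)$ is $\Gamma_i\backslash\bbH$, where
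\[
\Gamma_i:=\{\gamma\in\Gamma:\varphi(\gamma)i=i\}.
\]
By symmetry, the random subgroups $\Gamma_1,\dots,\Gamma_n$ have the same law.

Fix a compact fundamental domain $F$ for $\Gamma$, and let $\ell_0$ be the length of the shortest closed geodesic on $X$. For $z\in F$, $\gamma\neq\id$, integers $j\neq0$ and $\rho\geq 0$, we have
\begin{equation}\label{eq:geom}
\begin{gathered}
|\gamma|\lesssim 1+d(z,\gamma z),\qquad \#\{\eta\in\Gamma:d(z,\eta z)\leq\rho\}\lesssim e^\rho,\\
d(z,\gamma^jz)\geq\max\{d(z,\gamma z),|j|\ell_0\}.
\end{gathered}
\end{equation}
The first bound is the \v{S}varc--Milnor lemma, and the second follows by comparing areas. For the third, recall that an element with translation length $\ell$ moves a point at distance $b$ from its axis by the distance $d$ given by $\sinh(d/2)=\cosh b\,\sinh(\ell/2)$.

\subsection{Preliminary lemmas}
We use the pre-trace formula in the following standard form; see \cite[Chapter 9]{Bus10} or \cite[Chapters 1 and 7]{Iwa02}. Here $P_{-1/2+ir}$ is the Legendre function.

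\begin{lem}[Selberg pre-trace formula]\label{lem:pretrace}
Let $h$ be an even function with $\hat h$ smooth and supported in $[-T,T]$. Set
\[
k(\rho):=\frac1{2\pi}\int_0^\infty h\big(\sqrt{r^2+1/4}\big)P_{-1/2+ir}(\cosh\rho)\,r\tanh(\pi r)\,dr.
\]
Then $k(\rho)=0$ for $\rho>T$. For every subgroup $H\leq\Gamma$ of finite index, the operator $h(\sqrt\Delta)$ on $H\backslash\bbH$ has kernel $\sum_{\gamma\in H}k(d(z,\gamma w))$.
\end{lem}

The support statement is the finite propagation speed of $\cos(t\sqrt\Delta)$. The formula $P_{-1/2+ir}(\cosh\rho)=\frac1\pi\int_0^\pi(\cosh\rho+\sinh\rho\cos t)^{-1/2+ir}\,dt$ gives the usual bound $|P_{-1/2+ir}(\cosh\rho)|\leq P_{-1/2}(\cosh\rho)\lesssim(1+\rho)e^{-\rho/2}$. Therefore
\begin{equation}\label{eq:decay}
|k(\rho)|\lesssim k(0)e^{-\rho/3}\qquad\text{if }h\geq0\text{ on }\bbR.
\end{equation}

Let $\mathcal C$ be the set of nontrivial cyclic subgroups of $\Gamma$. The next lemma is contained in \cite[Theorems 1.2 and 1.3]{MP23}, because $n\,\bbP(J\leq\Gamma_1)$ is the expected number of points fixed by all of $\varphi(J)$.

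\begin{lem}[Magee--Puder]\label{lem:MP}
For each fixed nontrivial finitely generated subgroup $J\leq\Gamma$,
\[
\lim_{n\to\infty}n\,\bbP(J\leq\Gamma_1)=\#\{H\in\mathcal C:J\leq H\}.
\]
This number is finite, and it is zero if $J$ is not cyclic.
\end{lem}

The last lemma is the basic step of the polynomial method \cite{CGTvH24}.

\begin{lem}[Markov brothers' inequality]\label{lem:markov}
Let $Q\geq2$ be an integer, and let $P$ be a real polynomial of degree at most $Q$. If $|P(1/n)|\leq A$ for all integers $n\geq Q^4$, then $|P''|\leq8Q^{12}A$ on $[0,Q^{-4}]$.
\end{lem}

\begin{proof}
Use the supremum norm on $[0,Q^{-4}]$. On this interval the classical Markov inequality reads $\|P'\|\leq2Q^6\|P\|$. Every point of the interval is within $Q^{-8}/2$ of some $1/n$ with $n\geq Q^4$. Hence $\|P\|\leq A+Q^{-2}\|P\|$, so $\|P\|\leq2A$. Now apply the classical inequality twice.
\end{proof}

\subsection{Test function}
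Fix an even function $\psi\geq0$ such that $\hat\psi$ is smooth and supported in $[-1,1]$, $\int\psi=1$, and $\psi>0$ on $[-1,1]$. For instance, take a multiple of $\hat\beta^2$, where $\beta\geq0$ is an even bump function supported in $[-\frac12,\frac12]$. For $s\geq0$ and $T\geq T_0:=\min\{1,\ell_0/3\}$, we use the window familiar from spectral cluster estimates \cite{Sog17}:
\[
h_{T,s}(t):=\psi(T(t-s))+\psi(T(t+s)).
\]
Its Fourier transform is supported in $[-T,T]$. Let $k_{T,s}$ be its kernel from Lemma~\ref{lem:pretrace}. Substituting $t=\sqrt{r^2+1/4}$, we find
\begin{equation}\label{eq:k0}
k_{T,s}(0)=\int_0^\infty h_{T,s}\,d\nu\lesssim\frac{1+s}{T},\qquad
d\nu(t):=\one_{t\geq1/2}\,\frac{t}{2\pi}\tanh\big(\pi\sqrt{t^2-1/4}\big)\,dt.
\end{equation}
For $x=(z,i)\in X_n$, define
\begin{equation}\label{eq:D}
D_{T,s}(x):=\sum_jh_{T,s}(\mu_j)|u_j(x)|^2-k_{T,s}(0)=\sum_{\gamma\in\Gamma_i\setminus\{\id\}}k_{T,s}(d(z,\gamma z)).
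\end{equation}
The equality is Lemma~\ref{lem:pretrace}. Since $T_0<\ell_0$, we have $D_{T_0,s}=0$. This yields the following deterministic bounds.

\begin{lem}\label{lem:apriori}
For every cover $X_n$ of any degree, every $x\in X_n$, $T\geq T_0$, $s\geq0$ and $j\geq 0$,
\begin{align}
|D_{T,s}(x)|&\lesssim1+s,\label{eq:apriori}\\
|u_j(x)|^2&\lesssim1+\mu_j,\label{eq:hormander}\\
|u_j(x)|^2&\lesssim(1+\mu_j)^2\int_{B(x,T_0)}|u_j|^2.\label{eq:local}
\end{align}
\end{lem}

\begin{proof}
We have $h_{T_0,s}\gtrsim1$ on $[s-1,s+1]$. As $D_{T_0,s}=0$, \eqref{eq:k0} gives
\[
\sum_{|\mu_j-s|\leq1}|u_j(x)|^2\lesssim1+s,
\]
which contains \eqref{eq:hormander}. For $t\geq0$ we have $h_{T,s}(t)\lesssim(1+|t-s|)^{-4}$. Summing the last display over unit intervals therefore bounds the sum over $j$ in \eqref{eq:D} by $C(1+s)$. Together with \eqref{eq:k0}, this proves \eqref{eq:apriori}.

The operator $h_{T_0,\mu_j}(\sqrt\Delta)$ multiplies $u_j$ by a number that is at least $\psi(0)$. Its kernel at $x$ is supported in the embedded ball $B(x,T_0)$, and is bounded by $C(1+\mu_j)$ by \eqref{eq:decay} and \eqref{eq:k0}. The Cauchy--Schwarz inequality gives \eqref{eq:local}.
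\end{proof}

\section{Proof of Theorem~\ref{thm:eigenfn}}\label{s:eigenfn}

\subsection{Proof of Theorem~\ref{thm:eigenfn}}
The probabilistic content of both theorems is the following estimate, which we prove in \S\ref{s:moment}.

\begin{prop}\label{prop:moment}
For all $n\geq1$, $T\geq1$ and $s\geq0$,
\[
\bbE\,\|D_{T,s}\|_{L^4(X_n)}^4\lesssim(1+s)^4\Big(T^{-4}+\frac{T^{12}}n\Big).
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:eigenfn}]
1. Take $T=n^{1/16}$ and set
\[
\mathcal M:=\int_0^\infty(1+s)^{-6}\|D_{T,s}\|_{L^4(X_n)}^4\,ds.
\]
Proposition~\ref{prop:moment} gives $\bbE\mathcal M\lesssim n^{-1/4}$. Hence, with probability at least $1-n^{-1/10}$,
\begin{equation}\label{eq:good}
\mathcal M\leq n^{1/10}\,\bbE\mathcal M\lesssim n^{-3/20}.
\end{equation}
From now on we assume \eqref{eq:good}.

2. Let $\lambda_j(X_n)\leq\Lambda$, so that $1+\mu_j\lesssim\Lambda^{1/2}$. By averaging, some $s\in[\mu_j,\mu_j+1/T]$ satisfies
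\[
\|D_{T,s}\|_{L^4}^4\leq(1+s)^6\,T\mathcal M\lesssim\Lambda^3n^{-7/80}.
\]
For this $s$ we have $h_{T,s}(\mu_j)\gtrsim1$. All terms of the sum over $j$ in \eqref{eq:D} are nonnegative, so \eqref{eq:k0} gives
\[
|u_j(y)|^2\lesssim\Lambda^{1/2}T^{-1}+|D_{T,s}(y)|,\qquad y\in X_n.
\]
Insert this into \eqref{eq:local} and apply H\"older's inequality on the ball:
\[
\|u_j\|_{L^\infty}^2\lesssim\Lambda\big(\Lambda^{1/2}n^{-1/16}+\Lambda^{3/4}n^{-7/320}\big)\lesssim\Lambda^{5/2}n^{-1/50}.
\]

3. We now have $\|u_j\|_{L^\infty}\lesssim\Lambda^{5/4}n^{-1/100}$, while \eqref{eq:hormander} gives $\|u_j\|_{L^\infty}\lesssim\Lambda^{1/4}$. The geometric mean of these bounds, with weights $\varepsilon$ and $1-\varepsilon$, is \eqref{eq:linfty}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:moment}}\label{s:moment}
We need the following approximation, which is proved in \S\ref{s:expansion}.

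\begin{prop}\label{prop:poly}
Let $q\geq1$ be an integer and $Q:=130g^2q$. There are numbers $c_q(n)\geq1$, defined for $n\geq Q^4$, with $c_q(n)\lesssim1$ and $\lim_{n\to\infty}c_q(n)=2$, such that the following holds. For any $\gamma_1,\dots,\gamma_4\in\Gamma$ with $|\gamma_1|+\dots+|\gamma_4|\leq q$, there is a real polynomial $P_{\gamma_1,\dots,\gamma_4}$ of degree at most $Q$ with
\[
\big|c_q(n)\,\bbP(\gamma_1,\dots,\gamma_4\in\Gamma_1)-P_{\gamma_1,\dots,\gamma_4}(1/n)\big|\lesssim n^{-q},\qquad n\geq Q^4.
\]
The implied constants depend only on $g$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:moment}]
1. Fix $z\in F$, $T\geq1$ and $s\geq0$; the degree $n$ will vary. For a constant $C_1$, put $a(\id):=0$ and
\[
a(\gamma):=\frac{k_{T,s}(d(z,\gamma z))}{C_1(1+s)}\quad(\gamma\neq\id),\qquad Z(H):=\sum_{\gamma\in H}a(\gamma)\quad(H\leq\Gamma).
\]
By \eqref{eq:decay}, \eqref{eq:k0}, \eqref{eq:D} and \eqref{eq:apriori}, we can choose $C_1=C_1(X)$ so that
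\begin{equation}\label{eq:a}
|a(\gamma)|\leq T^{-1}e^{-d(z,\gamma z)/3},\qquad |Z(\Gamma_1)|\leq1\quad\text{for every $n$ and every $\varphi$}.
\end{equation}
By Lemma~\ref{lem:pretrace} and \eqref{eq:geom}, there is a positive multiple $q$ of $4$, with $q\lesssim T$, such that $a(\gamma)=0$ whenever $|\gamma|>q/4$. Let $Q=130g^2q$.

Since $D_{T,s}(z,i)=C_1(1+s)Z(\Gamma_i)$ and the $\Gamma_i$ have the same law, it suffices to prove
\begin{equation}\label{eq:goal}
n\,\bbE Z(\Gamma_1)^4\lesssim T^{-4}+Q^{12}/n
\end{equation}
and then integrate over $z\in F$. If $n<Q^4$, the left side is at most $n\leq Q^8/n$. So we only need to consider $n\geq Q^4$.

2. Expanding the fourth power gives
\begin{equation}\label{eq:expand}
\bbE Z(\Gamma_1)^4=\sum_{\gamma_1,\dots,\gamma_4}a(\gamma_1)\cdots a(\gamma_4)\,\bbP(\gamma_1,\dots,\gamma_4\in\Gamma_1).
\end{equation}
At most $(4g+1)^q\leq n^{q/2}$ quadruples have a nonzero coefficient, and each coefficient is at most $1$ in absolute value. Apply Proposition~\ref{prop:poly} to each of them. As $q\geq4$, we obtain a polynomial $P$ of degree at most $Q$ with
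\begin{equation}\label{eq:P}
\big|c_q(n)\,\bbE Z(\Gamma_1)^4-P(1/n)\big|\lesssim n^{-2},\qquad n\geq Q^4.
\end{equation}
By \eqref{eq:a}, $|P(1/n)|\lesssim1$ for these $n$. Lemma~\ref{lem:markov} then gives $|P''|\lesssim Q^{12}$ on $[0,Q^{-4}]$.

3. The sum \eqref{eq:expand} is finite, so we may apply Lemma~\ref{lem:MP} to each term, with $J=\langle\gamma_1,\dots,\gamma_4\rangle$:
\[
\lim_{n\to\infty}n\,\bbE Z(\Gamma_1)^4=\sum_{H\in\mathcal C}\ \sum_{\gamma_1,\dots,\gamma_4\in H}a(\gamma_1)\cdots a(\gamma_4)=\sum_{H\in\mathcal C}Z(H)^4=:\Sigma.
\]
Comparing with \eqref{eq:P}, we see that $P(0)=0$ and $P'(0)=2\Sigma$. By Taylor's theorem and $c_q(n)\geq1$,
\[
n\,\bbE Z(\Gamma_1)^4\leq nP(1/n)+C/n\leq2\Sigma+CQ^{12}/n.
\]

4. It remains to bound $\Sigma$. For $H=\langle\gamma\rangle$, \eqref{eq:geom} and \eqref{eq:a} give
\[
|Z(H)|\leq T^{-1}\sum_{j\neq0}e^{-\frac3{10}d(z,\gamma z)-\frac1{30}|j|\ell_0}\lesssim T^{-1}e^{-\frac3{10}d(z,\gamma z)}.
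\]
By the counting bound in \eqref{eq:geom}, $\Sigma\lesssim T^{-4}\sum_{\gamma\in\Gamma}e^{-\frac65d(z,\gamma z)}\lesssim T^{-4}$. This proves \eqref{eq:goal}.
\end{proof}

\section{Proof of Theorem~\ref{thm:weyl}}\label{s:weyl}

We show that Theorem~\ref{thm:weyl} holds on the same event \eqref{eq:good}. Let $m:=\sum_j\delta_{\mu_j}$ and $V:=\Vol(X_n)=2\pi(2g-2)n$. For $S:=\sqrt\Lambda\geq1/2$, the quantity to be estimated is
\[
\delta(\Lambda):=N_{X_n}(\Lambda)-(2g-2)nW(\Lambda)=(m-V\nu)([0,S]).
\]
Integrating \eqref{eq:D} over $X_n$ gives
\[
\mathcal E_T(s):=\int h_{T,s}\,d(m-V\nu)=\int_{X_n}D_{T,s}(x)\,dx.
\]

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
1. We first prove that for every $T\geq T_0$,
\begin{equation}\label{eq:tauber}
|\delta(\Lambda)|\lesssim\frac{nS}T+TS^4\int_0^\infty(1+s)^{-4}|\mathcal E_T(s)|\,ds.
\end{equation}
Let $\phi(t):=T\int_0^Sh_{T,s}(t)\,ds=T\int_{-S}^S\psi(T(t-s))\,ds$ and $w(t):=(1+T|t-S|)^{-4}$. For $t\geq0$,
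\[
|\one_{[0,S]}(t)-\phi(t)|\lesssim w(t)\lesssim T\int_0^\infty w(s)h_{T,s}(t)\,ds.
\]
The first inequality holds because $\psi$ decays rapidly and has integral $1$. For the second, keep only $s\in[t,t+1/T]$. Now $\int\phi\,d(m-V\nu)=T\int_0^S\mathcal E_T(s)\,ds$, and by \eqref{eq:k0},
\[
\int h_{T,s}\,d(m+V\nu)\lesssim|\mathcal E_T(s)|+\frac{n(1+s)}T.
\]
It follows that
\[
|\delta(\Lambda)|\lesssim T\int_0^S|\mathcal E_T(s)|\,ds+T\int_0^\infty w(s)\Big(|\mathcal E_T(s)|+\frac{n(1+s)}T\Big)ds.
\]
Both $\one_{[0,S]}(s)$ and $w(s)$ are at most $CS^4(1+s)^{-4}$, and $\int_0^\infty w(s)(1+s)\,ds\lesssim S/T$. This gives \eqref{eq:tauber}.

2. For $T=T_0$ we have $\mathcal E_T=0$, so $|\delta(\Lambda)|\lesssim n\Lambda^{1/2}$. For $T=n^{1/16}$, H\"older's inequality in $x$ and then in $s$, together with \eqref{eq:good}, gives
\[
\int_0^\infty(1+s)^{-4}|\mathcal E_T(s)|\,ds\lesssim n^{3/4}\mathcal M^{1/4}\lesssim n^{3/4},
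\]
so $|\delta(\Lambda)|\lesssim n^{15/16}\Lambda^2$. The geometric mean of the two bounds, with weight $2\varepsilon/3$ on the second, is \eqref{eq:weyl}.

3. Let $\lambda=\lambda_j(X_n)\in[1/4,\Lambda]$. Then $j\leq N_{X_n}(\lambda)$, and $j\geq N_{X_n}(\lambda')$ for all $\lambda'<\lambda$. Apply \eqref{eq:weyl} at $\lambda$ and, if $\lambda>1/4$, as $\lambda'\uparrow\lambda$. We obtain
\[
|W(\lambda)-W(\lambda_j^*)|\lesssim\eta:=\Lambda^{1/2+\varepsilon}n^{-\alpha}.
\]
The derivative $W'(t)=\frac12\tanh(\pi\sqrt{t-1/4})$ is increasing. So, with $b:=|\lambda-\lambda_j^*|$, the left side is at least $W(1/4+b)\gtrsim\min\{b,b^{3/2}\}$. Hence $b\lesssim\eta+\eta^{2/3}$, which implies \eqref{eq:rigid}.
\end{proof}

\section{Polynomial expansion}\label{s:expansion}

In this section we prove Proposition~\ref{prop:poly}. All constants depend only on $g$.

\subsection{Characters and commutators}
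For a partition $\theta$ of $n$, let $\chi_\theta$ be the corresponding irreducible character of $S_n$. Its dimension $d_\theta$ is the number of standard tableaux of shape $\theta$, and the transposed partition $\theta'$ has character $\operatorname{sgn}\cdot\chi_\theta$. Let $\fix(\sigma)$ be the number of fixed points of $\sigma\in S_n$. We use two well-known facts.

\begin{enumerate}
\item[(a)] Put $\zeta_n(s):=\sum_\theta d_\theta^{-s}$. Then $|\Hom(\Gamma,S_n)|=(n!)^{2g-1}\zeta_n(2g-2)$, and $\zeta_n(s)\to2$ as $n\to\infty$ for each fixed $s>0$. See \cite[Proposition 3.2 and Theorem 1.1]{LS04}.
\item[(b)] Let $\kappa$ be a partition of $b$. For $n\geq2b$, the character $\chi_{(n-b,\kappa)}(\sigma)$ is a linear combination of products
\[
\fix(\sigma^{b_1})\cdots\fix(\sigma^{b_r}),\qquad r\geq0,\quad b_i\geq1,\quad b_1+\dots+b_r\leq b,
\]
with rational coefficients independent of $n$. In particular, $d_{(n-b,\kappa)}$ is a polynomial in $n$. This is the character polynomial of Frobenius \cite[I.7, Example 14]{Mac95}, \cite{GG09}. It is usually written in terms of the numbers of $i$-cycles, which are linear combinations of $\fix(\sigma^e)$, $e\mid i$, by M\"obius inversion.
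\end{enumerate}

Characters of large dimension will be controlled by the next lemma.

\begin{lem}\label{lem:comm}
Let $\pi$ be an irreducible unitary representation of dimension $d$ of a finite group $G$. Let $A=\tau K$ be a coset of a subgroup $K\leq G$, let $A'\subset G$ be any subset, and put
\[
M:=\frac1{|G|^2}\sum_{x\in A,\ y\in A'}\pi(xyx^{-1}y^{-1}).
\]
Then $|\tr(MY)|\leq\|Y\|/d$ for every $d\times d$ matrix $Y$. In particular, $\|M\|\leq1/d$.
\end{lem}

\begin{proof}
Averaging the conjugations by $\pi(K)$ gives the orthogonal projection, in the Hilbert--Schmidt inner product, onto the matrices that commute with $\pi(K)$. Let $U_1,\dots,U_p$ be an orthonormal basis of this space. Taking the trace of the projection, we find
\[
p=\frac1{|K|}\sum_{x\in K}|\tr\pi(x)|^2\leq\frac{|G|}{|K|}.
\]
The average of $\pi(xyx^{-1})$ over $x\in A$ equals $\sum_i\tr(\pi(y)U_i^*)\,\pi(\tau)U_i\pi(\tau)^{-1}$. Therefore
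\[
\tr(MY)=\frac{|K|}{|G|}\sum_{i=1}^p\frac1{|G|}\sum_{y\in A'}\tr\big(\pi(y)U_i^*\big)\tr\big(\pi(y)^{-1}Y\pi(\tau)U_i\pi(\tau)^{-1}\big).
\]
By Schur orthogonality, $|G|^{-1}\sum_{y\in G}|\tr(\pi(y)^{\pm1}U)|^2=\|U\|_2^2/d$ for every matrix $U$. So the Cauchy--Schwarz inequality bounds each of the $p$ terms by $\|Y\|/d$. This proves the first claim, and the second follows by taking $Y$ of rank one.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:poly}}

\begin{proof}[Proof of Proposition~\ref{prop:poly}]
1. Put $B:=16q$ and $L:=65gq$, so that $Q=2gL$, and let $n\geq Q^4$. Write $\mathbf E$ for the expectation over \emph{independent} uniform permutations $\sigma_1,\dots,\sigma_{2g}\in S_n$, and evaluate words by substituting $\sigma_i$ for $a_i$. Choose words $w_1,\dots,w_4$ of total length at most $q$ that represent $\gamma_1,\dots,\gamma_4$. Let $I$ be the indicator of the event that all four words fix the point $1$.

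A uniform $\varphi$ is the tuple $(\sigma_i)$ conditioned on $R=\id$. By (a) and the identity $n!\,\one_{R=\id}=\sum_\theta d_\theta\chi_\theta(R)$,
\begin{equation}\label{eq:frob}
\zeta_n(2g-2)\,\bbP(\gamma_1,\dots,\gamma_4\in\Gamma_1)=\sum_\theta d_\theta\,\mathbf E[I\chi_\theta(R)].
\end{equation}
Call $\theta$ \emph{large} if $\theta_1\leq n-B$ and $\theta_1'\leq n-B$. Every other partition is either of the form $(n-|\kappa|,\kappa)$ with $|\kappa|<B$ or the transpose of one of these, and not both. Since $R$ is an even permutation, $\theta$ and $\theta'$ contribute equally. Thus the partitions that are not large contribute
\[
\Phi(n):=2\sum_{|\kappa|<B}d_{(n-|\kappa|,\kappa)}\,\mathbf E\big[I\chi_{(n-|\kappa|,\kappa)}(R)\big].
\]

2. We show that the large partitions contribute $O(n^{-q})$. Split the event $I=1$ according to the list of points visited by $1$ as the letters of the four words are applied. There are at most $n^q$ lists. Each list prescribes some values of each $\sigma_i$. So each nonempty piece is a product $A_1\times\dots\times A_{2g}$, where $A_i$ is a coset of the pointwise stabilizer of a subset of $[n]$.

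By independence, such a piece contributes $\tr(M_1\cdots M_g)$ to $\mathbf E[I\chi_\theta(R)]$, where $M_i$ is the matrix of Lemma~\ref{lem:comm} for the pair $A_{2i-1},A_{2i}$. That lemma gives $|\tr(M_1\cdots M_g)|\leq d_\theta^{-g}$. As $g\geq2$,
\begin{equation}\label{eq:term}
d_\theta\,\big|\mathbf E[I\chi_\theta(R)]\big|\leq n^qd_\theta^{-1}.
\end{equation}

Next we bound $d_\theta$ from below for large $\theta$. After transposing we may assume $\theta_1\geq\theta_1'$, so $\theta_1\geq\sqrt n\geq B^2$. Take a subdiagram of $\theta$ made of the first row and $B$ further boxes; these lie in the first $B$ columns. Put $1,\dots,B$ at the start of the first row. Any $B$ of the next $\theta_1$ integers can then be placed in the further boxes, and the others in the first row, to form a standard tableau. Each such tableau extends to one of shape $\theta$. Hence
\[
d_\theta\geq\binom{\theta_1}{B}\geq\Big(\frac{\sqrt n}B\Big)^B\geq n^{B/4}=n^{4q}.
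\]
So $d_\theta^{-1}\leq n^{-2q}d_\theta^{-1/2}$. Summing \eqref{eq:term} over large $\theta$ and using (a), we get
\begin{equation}\label{eq:tail}
\big|\zeta_n(2g-2)\,\bbP(\gamma_1,\dots,\gamma_4\in\Gamma_1)-\Phi(n)\big|\leq n^{-q}\zeta_n(1/2)\lesssim n^{-q}.
\end{equation}

3. We show that $(n)_L^{2g}\,\Phi(n)$ is a polynomial in $n$. By (b), it is enough to prove this with $\Phi(n)$ replaced by
\begin{equation}\label{eq:count}
\mathbf E\big[I\fix(R^{b_1})\cdots\fix(R^{b_r})\big],\qquad b_1+\dots+b_r\leq B.
\end{equation}
Form a directed graph with edge labels in $[2g]$ as follows. Take four closed paths at a common vertex $o$ that spell $w_1,\dots,w_4$, and add $r$ disjoint cycles that spell $R^{b_1},\dots,R^{b_r}$. Letters are read in the order in which they act, and an inverse letter crosses its edge backwards. The graph has at most $q+4gB\leq L$ edges. The random variable in \eqref{eq:count} counts the maps $f$ from its vertices to $[n]$ such that $f(o)=1$ and $\sigma_i(f(x))=f(y)$ for every edge $x\to y$ with label $i$.

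Group the maps with $f(o)=1$ according to the partition of the vertices into fibers of $f$. A partition with $v$ blocks corresponds to $(n-1)_{v-1}$ maps. For these maps the edge conditions are either contradictory, or they prescribe exactly $e_i\leq L$ values of $\sigma_i$ for each $i$. Which case occurs, and the numbers $e_i$, depend only on the partition. So \eqref{eq:count} is a finite sum, over an index set independent of $n$, of terms
\[
\frac{(n-1)_{v-1}}{(n)_{e_1}\cdots(n)_{e_{2g}}}.
\]
Each $(n)_{e_i}$ divides $(n)_L$ as a polynomial, and the claim follows.

4. Put
\[
\Pi(n):=n^{-Q}(n)_L^{2g}=\prod_{i=0}^{L-1}\Big(1-\frac in\Big)^{2g},\qquad c_q(n):=\Pi(n)\,\zeta_n(2g-2).
\]
We have $1\geq\Pi(n)\geq1-gL^2/n\geq1/2$, and $\Pi(n)\to1$. Also $\zeta_n(2g-2)\geq2$, because of the trivial and sign characters. With (a), this gives the required properties of $c_q(n)$.

By Step 3, $\Pi(n)\Phi(n)$ is $n^{-Q}$ times a polynomial in $n$. By \eqref{eq:tail} it stays bounded as $n\to\infty$, so that polynomial has degree at most $Q$. Thus $\Pi(n)\Phi(n)=P_{\gamma_1,\dots,\gamma_4}(1/n)$ for a real polynomial $P_{\gamma_1,\dots,\gamma_4}$ of degree at most $Q$. Multiplying \eqref{eq:tail} by $\Pi(n)$ finishes the proof.
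\end{proof}

\end{document}
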